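\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{esint}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand*{\R}{\mathbf{R}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\Bhat}{\widehat{\mathcal{B}}}
\newcommand*{\leb}{\mathscr{L}}
\newcommand*{\Om}{\Omega}
\newcommand*{\de}{\partial}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\spt}{spt}

\title[Partial regularity via a mean value formula]{Partial regularity for $BV^\B$ minimizers\\ via a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Franceschini's $\eps$-regularity theorem for $BV^\B$ minimizers of strongly $\B$-quasiconvex integrals of linear growth, for every first order elliptic operator $\B$.

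The minimizer is compared with its convolution with a mean value kernel of the linearised system. One comparison gives the decay of the excess, and a telescoping sum then gives $C^{2,\gamma}$ regularity.

The proof uses no Poincar\'e inequality, no traces, no boundary value problem, and no Calder\'on--Zygmund or Schauder estimates.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
The purpose of this note is to give an elementary proof of the $\eps$-regularity theorem of Franceschini \cite{Fra23}, which extends to all first order elliptic operators the theorem of Gmeineder and Kristensen \cite{GK19} on $BV$ minimizers. We begin with the objects that appear in the statement.

\subsubsection{The operator and the space}
Let $\B v=\sum_{j=1}^n\mathsf B_j\de_jv$, with linear maps $\mathsf B_j\colon\R^m\to\R^N$. We assume that $\B$ is \emph{elliptic}: the symbol $\Bhat[\xi]=\sum_j\xi_j\mathsf B_j$ is injective for every $\xi\in\R^n\setminus\{0\}$. The vectors $\Bhat[\xi]\zeta$, with $\xi\in\R^n$ and $\zeta\in\R^m$, form the \emph{wave cone} $\Lambda_\B$. Every $\B v$ takes values in $\Span\Lambda_\B$, so we may assume that this span is $\R^N$.

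Given a bounded open set $\Om\subset\R^n$, the space $BV^\B(\Om)$ consists of the maps $v\in L^1(\Om,\R^m)$ for which $\B v$ is a finite measure. Those with compact support in $\Om$ form the subspace $BV^\B_c(\Om)$.

\subsubsection{The integrand}
Write $\langle y\rangle=\sqrt{1+|y|^2}$ and $E(y)=\langle y\rangle-1$. A continuous function $g\colon\R^N\to\R$ is \emph{$\B$-quasiconvex} if
\[
g(y)\le\int_{(0,1)^n}g(y+\B\varphi)\,dx\quad\text{for all }y\in\R^N,\ \varphi\in C^1_c((0,1)^n,\R^m).
\]
Our assumptions on $f\colon\R^N\to\R$ are that, for some $L,\ell>0$,
\begin{gather}
|f(y)|\le L\langle y\rangle\quad\text{for all }y\in\R^N,\tag{H1}\label{H1}\\
f-\ell\langle\cdot\rangle\text{ is $\B$-quasiconvex},\tag{H2}\label{H2}\\
f\in C^{2,1}_{\mathrm{loc}}(\R^N).\tag{H3}\label{H3}
\end{gather}
Such an $f$ is Lipschitz, see Lemma \ref{lem:f}.

\subsubsection{Functionals defined on measures}
For a Lipschitz function $g$, set $g^\infty(y)=\limsup_{t\to+\infty}g(ty)/t$. For a vector measure with Lebesgue decomposition $\mu=\mu^{ac}\leb^n+\mu^s$, set
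\begin{equation}\label{eq:gmu}
\int_Ag(\mu):=\int_Ag(\mu^{ac})\,dx+\int_Ag^\infty\Big(\frac{d\mu^s}{d|\mu^s|}\Big)\,d|\mu^s|.
\end{equation}
With $g=f$ and $\mu=\B u$ this is the functional of \cite{Fra23}. We call $u\in BV^\B(\Om)$ a \emph{local minimizer} if
\begin{equation}\label{eq:min}
\int_\Om f(\B u)\le\int_\Om f(\B u+\B\varphi)\quad\text{for all }\varphi\in BV^\B_c(\Om).
\end{equation}

\subsubsection{Excess}
We identify functions, and constants in particular, with their multiples of $\leb^n$. The mean and the \emph{excess} of $\B u$ in a ball $B_r(x)\Subset\Om$ are
\[
z_{x,r}:=\frac{\B u(B_r(x))}{\leb^n(B_r(x))},\qquad \Phi(x,r):=\fint_{B_r(x)}E(\B u-z_{x,r}).
\]

\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{H1}, \eqref{H2}, \eqref{H3}, and let $\alpha\ge1$, $\gamma\in(0,1)$. There are $\eps,C>0$, depending only on $\alpha,\gamma,\B,f'',L/\ell$, with the following property. If $u\in BV^\B(\Om)$ is a local minimizer and
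\begin{equation}\label{eq:small}
B_R(x_0)\Subset\Om,\qquad|z_{x_0,R}|\le\alpha,\qquad\Phi_0:=\Phi(x_0,R)\le\eps,
\end{equation}
then $u\in C^{2,\gamma}(\overline{B_{R/2}(x_0)})$. Moreover, with $[\,\cdot\,]_\gamma$ the H\"older seminorm on $B_{R/2}(x_0)$:
\begin{itemize}
\item[(a)] $R^\gamma[\B u]_\gamma+R^{1+\gamma}[\nabla\B u]_\gamma\le C\sqrt{\Phi_0}$;
\item[(b)] for every affine map $a$, and more generally for every smooth $a$ with $\B a$ constant in $B_{3R/4}(x_0)$,
\[
R^{1+\gamma}[\nabla^2(u-a)]_\gamma\le C\sqrt{\Phi_0}+\frac CR\fint_{B_{3R/4}(x_0)}|u-a|\,dx;
\]
\item[(c)] $R^{1+\gamma}[\nabla^2u]_\gamma\le C\sqrt{\Phi_0}$, provided $\B P\ne0$ for every homogeneous cubic polynomial $P\ne0$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{Fra23}, with three corrections to the printed statement. The next two remarks show that each is necessary.

\begin{remark}[The competitors]
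The statement in \cite{Fra23} displays \eqref{eq:min} for $\varphi\in C^1_c$ only. Its proof assumes minimality in a class containing $BV^\B_c(\Om)$, see \cite[(3.1)]{Fra23}. Smooth variations are not enough, because they leave $(\B u)^s$ unchanged. For $\B=\nabla$ and $f=\langle\cdot\rangle$, the discontinuous function $\delta\mathbf 1_{\{x_1>0\}}$ is minimal under smooth variations, and its mean and excess in $B_1$ are $O(\delta)$.
\end{remark}

\begin{remark}[The estimate]
The bound printed in \cite[Theorem 1.1]{Fra23} is $[\nabla^2u]_\gamma\le CR^{-\gamma}\sqrt{\Phi_0}$. The bound proved there, in \cite[Theorem 3.8]{Fra23}, is the one for $[\B u]_\gamma$ in (a).

For $\nabla^2u$ the factor has to be $R^{-1-\gamma}$. Otherwise, applying the bound to $tu(\cdot/t)$ and letting $t\to0$, we would find that $\nabla^2u$ is constant, which fails for non-planar minimal graphs.

The proviso in (c) cannot be dropped either. If $\B P=0$, then $P$ is a local minimizer with zero excess, by \eqref{eq:coercive} below. An example is $P=(x_1+ix_2)^3$ for the Cauchy--Riemann operator. So (c) gives the correctly scaled bound for exactly those operators for which it is true, while (a) and (b) hold for all elliptic operators.
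\end{remark}

\begin{remark}
The Poincar\'e inequality of \cite[Theorem C]{ILR26} provides a smooth $a$ with $\B a=z_{x_0,R}$ and $\fint_{B_{3R/4}(x_0)}E((u-a)/R)\le C\Phi_0$. For this $a$ the right-hand side of (b) is at most $C\sqrt{\Phi_0}$. We make no use of this fact.
\end{remark}

\subsection{Comparison with earlier proofs}
Partial regularity under quasiconvexity was first proved by Evans \cite{Eva86}. With linear growth, it was obtained for the gradient in \cite{GK19}, for the symmetric gradient in \cite{Gme21}, and for complex elliptic operators in \cite{BK22}. These proofs combine a Caccioppoli inequality with the solution of a linearised Dirichlet problem on a well chosen ball. The streamlined argument of \cite{BGIK22}, for superlinear growth, also rests on the $L^p$ theory of that problem.

A general elliptic operator may have an infinite dimensional kernel, and it is then hard to control $u$ by $\B u$. In \cite{Fra23} this is done by a Poincar\'e inequality modulo the kernel, deduced from the Ehrenpreis fundamental principle. The Dirichlet problem requires in addition a fractional Sobolev embedding and a Fubini-type theorem on spheres. Recently Irving, Li and Rai\c{t}\u{a} \cite{ILR26} proved partial H\"older continuity of $\B u$ for constant rank operators of any order and for $x$-dependent integrands, a generality that we do not pursue. They use $A$-harmonic approximation and a modular Poincar\'e--Sobolev inequality modulo the kernel, which they derive from H\"ormander's solvability theory for overdetermined systems.

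We need no such control of $u$. Given $Q=f''(z)$, we construct a scalar test function $\rho$ and a kernel $K\in L^{1+1/n}$ such that, by the Euler--Lagrange equation,
\[
u-\rho*u=K*\big(Q(\B u-z)-f'((\B u)^{ac})+f'(z)\big).
\]
The measure in parentheses is the linearisation error, and its mass is bounded by the excess. Also $\B(\rho*u)=\rho*\B u$. So Young's inequality estimates both $u-\rho*u$ and $\B(\rho*u)$ in terms of $\B u$ alone, and nothing else enters the comparison of $u$ with $\rho*u$.

Three further steps become shorter. A choice of annulus replaces hole filling and its iteration lemma. The same kernels lead directly from the excess decay to $C^{2,\gamma}$, without difference quotients. Finally, the elementary Lemma \ref{lem:moll} replaces Reshetnyak's theorem and the structure theorem of \cite{DPR16}. Apart from basic real analysis, we quote only two facts: quasiconvex functions are rank-one convex, and Campanato's characterization of $C^{2,\gamma}$.

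Several ingredients are borrowed. Minimizers were compared with their standard mollifications by Schoen and Simon \cite{SS82} and, for convex integrands of linear growth, by Anzellotti and Giaquinta \cite{AG88} and Gmeineder \cite{Gme20}. What we change is the mollifier, which is adapted to the linearised system by the classical parametrix construction (cf.\ \cite[Section 7.1]{Hor90}). The estimates of Lemma \ref{lem:f} are standard, see \cite{AF87,GK19}, and the idea of bounding the distance to the comparison map by a superlinear power of the excess comes from \cite{GK19}. Proposition \ref{prop:qmin} is the first half of Evans' proof of the Caccioppoli inequality, phrased in terms of the quasi-minima of \cite{GG84}. The choice of annulus is De Giorgi's slicing device \cite{DG75}, and the final telescoping sum is a familiar argument from approximation theory.

\subsection{Organization of the paper}
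Section \ref{sec:prelim} contains the mean value formula and the other facts that do not involve minimality. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Framework and Preliminaries}\label{sec:prelim}
\subsection{General notation}
We write $B_r=B_r(0)$ and $\B^*=-\sum_j\mathsf B_j^T\de_j$, and we fix
\[
q:=1+\frac1n\in(1,2].
\]
Dividing $f$ by $\ell$, we assume that $\ell=1$. Unless stated otherwise, the positive constants $c$, $C$ and those implied by $\lesssim$ depend only on $\alpha,\gamma,\B,L$ and the $C^{0,1}$ norm of $f''$ on $\{|y|\le\alpha+3\}$.

We use Campanato's theorem in the following form. Here $\mathcal P_2$ is the space of polynomials of degree at most two.

\begin{theorem}[\cite{Cam64}]\label{thm:campanato}
Let $\gamma\in(0,1)$. Suppose that $\|w\|_{L^1(B_{1/2})}\le\kappa$ and
\[
\inf_{P\in\mathcal P_2}\int_{B_r(x)\cap B_{1/2}}|w-P|\le\kappa\,r^{n+2+\gamma}\quad\text{for all }x\in B_{1/2},\ 0<r\le1.
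\]
Then $w$ has a representative in $C^{2,\gamma}(\overline{B_{1/2}})$, with norm at most $C(n,\gamma)\kappa$.
\end{theorem}

\subsection{Functionals defined on measures}
The function $g^\infty$ is positively $1$-homogeneous, and its Lipschitz constant does not exceed that of $g$. Hence in \eqref{eq:gmu} we may replace $|\mu^s|$ by any singular positive measure that dominates it. An inequality $g_0\le g_1+\dots+g_k$ between Lipschitz functions implies $g_0^\infty\le g_1^\infty+\dots+g_k^\infty$. Inequalities of this form, in one or several vector variables, can therefore be applied to measures, and we do so without comment.

\begin{lemma}\label{lem:moll}
Let $g$ be Lipschitz with $g(0)=0$, let $\mu$ be a finite vector measure on $\R^n$, and let $\phi_s\ge0$ be standard mollifiers. Then
\[
\limsup_{s\to0}\int_{\R^n}g(\phi_s*\mu)\,dx\le\int_{\R^n}g(\mu).
\]
\end{lemma}
\begin{proof}
Both integrals are Lipschitz functions of $\mu$ in the total variation norm, uniformly in $s$. Approximating $d\mu^s/d|\mu^s|$ by simple functions and using inner regularity, we may assume that $\mu$ is a finite sum of pieces with disjoint compact supports. One piece is an $L^1$ function. Each of the others has the form $e\theta$, where $e$ is a vector and $\theta\ge0$ is a measure with $\leb^n(\spt\theta)=0$.

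For small $s$ the mollified pieces still have disjoint supports, so we can treat them separately. For the first we use convergence in $L^1$. For $e\theta$, given $\delta>0$, there is $C_\delta$ such that $g(te)\le(g^\infty(e)+\delta)t+C_\delta$ for all $t\ge0$. Thus
\[
\int g(e\,\phi_s*\theta)\,dx\le(g^\infty(e)+\delta)\,\theta(\R^n)+C_\delta\,\leb^n(\spt(\phi_s*\theta)).
\]
Let $s\to0$ and then $\delta\to0$.
\end{proof}

\subsection{A mean value formula}
\begin{proposition}\label{prop:mean}
Let $Q$ be a symmetric $N\times N$ matrix such that $|Q|\le M$ and
\[
Q\big[\Bhat[\xi]\zeta,\Bhat[\xi]\zeta\big]\ge M^{-1}|\xi|^2|\zeta|^2\quad\text{for all }\xi\in\R^n,\ \zeta\in\R^m.
\]
There are $\rho\in C^\infty(\R^n,\R)$ and $K\in L^q(\R^n,\R^{m\times N})$, compactly supported in $B_{1/8}$, with $\int\rho=1$ and $\|\rho\|_{C^3}+\|K\|_{L^q}\le C(\B,M)$, such that
\begin{equation}\label{eq:mean}
v-\rho*v=K*(Q\B v-\sigma)\quad\text{in }B_{s-1/8}
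\end{equation}
for all $s>1/8$ and all distributions $v,\sigma$ on $B_s$ with $\B^*\sigma=0$.
\end{proposition}
\begin{proof}
All bounds in this proof depend only on $\B$ and $M$. Set
\[
A(\xi):=\Bhat[\xi]^TQ\,\Bhat[\xi],\qquad p(\xi):=\det A(\xi),\qquad S(\xi):=(\adj A(\xi))\,\Bhat[\xi]^T.
\]
The polynomials $p$ and $S$ are homogeneous of degrees $2m$ and $2m-1$, and $p(\xi)\ge M^{-m}|\xi|^{2m}$. Cramer's rule gives $S(\xi)Q\Bhat[\xi]=p(\xi)\,\mathrm{Id}$, and $\B^*\sigma=0$ gives $S(\de)\sigma=0$. Hence
\begin{equation}\label{eq:cramer}
p(\de)v=S(\de)(Q\B v-\sigma).
\end{equation}
It suffices to find $G\in W^{2m-1,q}(\R^n)$, compactly supported in $B_{1/8}$, such that $\rho:=\delta_0-p(\de)G$ is smooth, with bounds on $G$ and $\rho$. Indeed, $\int\rho=1$ is then automatic, and convolving \eqref{eq:cramer} with $G$ gives \eqref{eq:mean} with $K:=S(\de)G$.

Fix a Schwartz function $\psi$ whose Fourier transform $\widehat\psi$ is real, even, compactly supported and equal to $1$ near $0$. Define $H$ by
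\[
\widehat H(\xi):=\frac{\widehat\psi(\xi/2)-\widehat\psi(\xi)}{p(i\xi)}.
\]
The numerator is supported in a fixed annulus, so $H$ is a real Schwartz function with controlled seminorms. Put $\psi_j:=2^{jn}\psi(2^j\cdot)$ and $H_j:=2^{j(n-2m)}H(2^j\cdot)$ for $j\ge0$. Then
\[
p(\de)H_j=\psi_{j+1}-\psi_j,\qquad\|H_j\|_{W^{2m-1,q}}\lesssim2^{j(n-1-n/q)}=2^{-j/(n+1)}.
\]
So $G_0:=\sum_{j\ge0}H_j$ converges in $W^{2m-1,q}(\R^n)$, and $p(\de)G_0=\delta_0-\psi$. By the rapid decay of $H$, the series also converges in $C^k(\{|x|\ge r\})$, with bounds, for all $k$ and $r>0$. Take $G:=\chi G_0$, where $\chi\in C^\infty_c(B_{1/8})$ equals $1$ on $B_{1/16}$. Then $\rho=\psi$ on $B_{1/16}$, and $\rho=-p(\de)(\chi G_0)$ is smooth away from the origin.
\end{proof}

\subsection{Auxiliary estimates for \texorpdfstring{$E$ and $f$}{E and f}}
Put $\omega(y):=\min\{|y|,1\}$. From $E(y)=|y|^2/(1+\langle y\rangle)$ and the convexity of $E$ we get
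\begin{equation}\label{eq:E}
\tfrac13\omega(y)|y|\le E(y)\le\omega(y)|y|\le|y|^q,\qquad E(y+y')\le2E(y)+2E(y').
\end{equation}
The last inequality and Jensen's inequality give
\begin{equation}\label{eq:best}
\Phi(x,r)\le4\fint_{B_r(x)}E(\B u-z)\quad\text{for every }z\in\R^N.
\end{equation}
The first inequality gives $|y|\le t+3E(y)/t$ for $0<t\le1$. Letting $t\to\sqrt{\Phi(x,r)}$, we obtain
\begin{equation}\label{eq:L1}
\fint_{B_r(x)}|\B u-z_{x,r}|\le4\sqrt{\Phi(x,r)}\quad\text{if }\Phi(x,r)\le1.
\end{equation}
Consequently, if $B_s(x')\subset B_r(x)$ and $\Phi(x,r)\le1$, then
\begin{equation}\label{eq:nested}
\Phi(x',s)\le4\Big(\frac rs\Big)^n\Phi(x,r),\qquad|z_{x',s}-z_{x,r}|\le4\Big(\frac rs\Big)^n\sqrt{\Phi(x,r)}.
\end{equation}

For $z\in\R^N$ let $f_z(y):=f(z+y)-f(z)-f'(z)\cdot y$, and define $E_z$ in the same way.

\begin{lemma}\label{lem:f}
We have $|f'|\le C$ on $\R^N$. If $|z|\le\alpha+2$ and $0<\delta\le1$, then for all $\xi,\zeta,y,y'$
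\begin{gather}
f''(z)\big[\Bhat[\xi]\zeta,\Bhat[\xi]\zeta\big]\ge c|\xi|^2|\zeta|^2,\label{eq:LH}\\
|f_z'(y)-f''(z)y|\le CE(y),\label{eq:taylor}\\
|f_z(y+y')-f_z(y)|\le\delta E(y)+C\delta^{-1}E(y').\label{eq:young}
\end{gather}
Moreover there is $c_0=c_0(\alpha)\in(0,1)$ such that, for every $\varphi\in BV^\B_c(\R^n)$,
\begin{equation}\label{eq:coercive}
c_0\int_{\R^n}E(\B\varphi)\le\int_{\R^n}f_z(\B\varphi).
\end{equation}
\end{lemma}
\begin{proof}
Write $\B v=\beta(\nabla v)$ with $\beta$ linear. By \eqref{H2}, $(f-E)\circ\beta$ is quasiconvex in the usual sense, hence convex along rank-one lines \cite[Theorem 5.3]{Dac08}. Since $\beta(\zeta\otimes\xi)=\Bhat[\xi]\zeta$, this means that
\[
f''(y)[\lambda,\lambda]\ge E''(y)[\lambda,\lambda]\ge\langle y\rangle^{-3}|\lambda|^2\quad\text{for all }y\in\R^N,\ \lambda\in\Lambda_\B.
\]
Ellipticity now gives \eqref{eq:LH}. Also $t\mapsto f(y+t\lambda)$ is convex, so \eqref{H1} forces $|f'(y)\cdot\lambda|\le L|\lambda|$. As $\Lambda_\B$ spans $\R^N$, $f'$ is bounded.

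Using Taylor's formula for $|y|\le1$ and the bound on $f'$ for $|y|\ge1$, we get \eqref{eq:taylor} and $|f_z'(y)|\lesssim\omega(y)$. The latter yields
\[
|f_z(y+y')-f_z(y)|\lesssim\omega(y)|y'|+\omega(y')|y'|.
\]
According as $|y'|\le\delta|y|$ or not, $\omega(y)|y'|$ is at most $\delta\omega(y)|y|$ or at most $\delta^{-1}\omega(y')|y'|$. By \eqref{eq:E}, this proves \eqref{eq:young} after rescaling $\delta$.

Finally, $E_z(y)\ge|y|^2\int_0^1(1-t)\langle z+ty\rangle^{-3}dt\ge c_0E(y)$, as one sees by keeping only the range $t\le\frac12\min\{1,1/|y|\}$. For $\varphi\in C_c^\infty$ we have $\int\B\varphi=0$, so \eqref{H2} and a dilation give $\int f_z(\B\varphi)\ge\int E_z(\B\varphi)$. This proves \eqref{eq:coercive} for smooth $\varphi$. For general $\varphi$, mollify and apply Lemma \ref{lem:moll} to $g=f_z-c_0E$, noting that $g^\infty=f_z^\infty-c_0|\cdot|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
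From now on $u$ is a local minimizer. The rescaling $u\mapsto r^{-1}u(x+r\,\cdot)$ preserves minimality, means and excess, so each statement can be proved on the unit ball.

\subsection{Euler--Lagrange equation}
If $\varphi\in C^\infty_c(\Om,\R^m)$, the singular part of $\B(u+t\varphi)$ does not depend on $t$. Since $f'$ is bounded, we may differentiate the energy at $t=0$, and we find
\begin{equation}\label{eq:EL}
\B^*\big[f'((\B u)^{ac})\big]=0\quad\text{in the sense of distributions in }\Om.
\end{equation}

\subsection{Quasi-minimality}
Apart from \eqref{eq:EL}, minimality is used only through the following statement, in which $f$ no longer appears.

\begin{proposition}[Quasi-minimality]\label{prop:qmin}
Let $B\Subset\Om$ be a ball, let $|z|\le\alpha+2$ and $\mu:=\B u-z$. Then
\[
\int_BE(\mu)\lesssim\int_BE(\mu-\B\varphi)\quad\text{for all }\varphi\in BV^\B_c(B).
\]
\end{proposition}
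\begin{proof}
Let $\nu:=\mu-\B\varphi$. We have $\B\varphi(B)=0$ and $f_z^\infty(y)=f^\infty(y)-f'(z)\cdot y$. So \eqref{eq:min}, followed by \eqref{eq:young} with $y=0$, gives
\[
\int_Bf_z(\mu)\le\int_Bf_z(\nu)\le C\int_BE(\nu).
\]
By \eqref{eq:coercive}, and by \eqref{eq:young} with $y=\B\varphi$, $y'=\nu$ and $\delta=c_0/2$,
\[
c_0\int_BE(\B\varphi)\le\int_Bf_z(\B\varphi)\le\int_Bf_z(\mu)+\frac{c_0}2\int_BE(\B\varphi)+C\int_BE(\nu).
\]
Hence $\int_BE(\B\varphi)\lesssim\int_BE(\nu)$. Since $\mu=\B\varphi+\nu$, we conclude by \eqref{eq:E}.
\end{proof}

\subsection{Linearisation}
Call a ball $B_r(x)\Subset\Om$ \emph{admissible} if $|z_{x,r}|\le\alpha+1$ and $\Phi(x,r)\le1$. For such a ball, \eqref{eq:LH} allows us to apply Proposition \ref{prop:mean} to $Q=f''(z_{x,r})$, with $M\le C$. With the resulting $\rho$, and with $u$ extended by zero, we set
\[
\rho_{x,r}:=r^{-n}\rho(\cdot/r),\qquad h_{x,r}:=\rho_{x,r}*u\in C^\infty(\R^n,\R^m).
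\]

\begin{proposition}[Linearisation]\label{prop:lin}
If $B_r(x)$ is admissible, then
\begin{gather}
\Big(\fint_{B_{7r/8}(x)}|u-h_{x,r}|^q\Big)^{1/q}\lesssim r\,\Phi(x,r),\label{eq:close}\\
\sup_{B_{7r/8}(x)}r^k\,|\nabla^k(\B h_{x,r}-z_{x,r})|\lesssim\sqrt{\Phi(x,r)}\quad\text{for }k=0,1,2.\label{eq:smooth}
\end{gather}
\end{proposition}
\begin{proof}
Let $B_r(x)=B_1$, drop the subscripts, and put $\mu:=\B u-z$. In $B_{7/8}$ we have $\B h-z=\rho*\mu$, so \eqref{eq:smooth} follows from \eqref{eq:L1}.

By \eqref{eq:EL}, the field $\sigma:=f_z'(\mu^{ac})+Qz$ satisfies $\B^*\sigma=0$. By \eqref{eq:taylor}, the measure
\[
Q\B u-\sigma=\big(Q\mu^{ac}-f_z'(\mu^{ac})\big)\leb^n+Q\mu^s
\]
has total variation at most $C\int_{B_1}E(\mu)$ in $B_1$. Now \eqref{eq:close} follows from \eqref{eq:mean} and Young's convolution inequality.
\end{proof}

\subsection{Excess decay and iteration}
\begin{proposition}[One step of decay]\label{prop:step}
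There are $\eps_1\in(0,1]$ and $C_1$ such that, if $B_r(x)$ is admissible and $\Phi(x,r)\le\eps_1$, then
\[
\Phi(x,\tau r)\le C_1\big(\tau^2+\tau^{-3n-6}\,\Phi(x,r)^{1/n}\big)\Phi(x,r)\quad\text{for all }0<\tau\le\tfrac14.
\]
\end{proposition}
\begin{proof}
Let $B_r(x)=B_1$, $\Phi:=\Phi(0,1)$ and $h:=h_{0,1}$. Set
\[
z:=\B h(0),\qquad\mu:=\B u-z,\qquad b:=\B h-z.
\]
By \eqref{eq:smooth} we have $|z-z_{0,1}|\lesssim\sqrt\Phi$, so $|z|\le\alpha+2$ if $\eps_1$ is small. By \eqref{eq:E} and \eqref{eq:smooth},
\[
\int_{B_1}E(\mu)\lesssim\Phi,\qquad|b|\lesssim\tau\sqrt\Phi\quad\text{in }B_{2\tau}.
\]
Divide $B_{2\tau}\setminus B_\tau$ into $\lceil\tau^{-n-2}\rceil$ disjoint annuli of equal width. One of them, say $B_t\setminus B_s$, satisfies
\[
\int_{B_t\setminus B_s}E(\mu)\lesssim\tau^{n+2}\Phi.
\]
Take $\eta\in C^\infty_c(B_t)$ with $0\le\eta\le1$, $\eta=1$ on $B_s$ and $|\nabla\eta|\lesssim\tau^{-n-3}$. For $\varphi:=\eta(u-h)$ the Leibniz rule gives
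\[
\mu-\B\varphi=(1-\eta)\mu+\eta b-\Bhat[\nabla\eta](u-h).
\]
By Proposition \ref{prop:qmin} on $B_t$, followed by \eqref{eq:E} and \eqref{eq:close},
\begin{align*}
\int_{B_\tau}E(\mu)&\lesssim\int_{B_t\setminus B_s}E(\mu)+\int_{B_t}|b|^2+\int_{B_t}|\nabla\eta|^q|u-h|^q\\
&\lesssim\tau^{n+2}\Phi+\tau^{-2n-6}\Phi^{q}.
\end{align*}
Divide by $\leb^n(B_\tau)$ and use \eqref{eq:best}.
\end{proof}

\begin{proposition}[Excess decay]\label{prop:decay}
Assume \eqref{eq:small} with $B_R(x_0)=B_1$ and $\eps$ small enough. Then for all $x\in B_{1/2}$ and $0<r\le1/2$ the ball $B_r(x)$ is admissible, and
\[
\Phi(x,r)\lesssim r^{1+\gamma}\Phi_0.
\]
\end{proposition}
\begin{proof}
Fix $\tau\le1/4$ and then $\eps_2\le\eps_1$ such that $C_1(\tau^2+\tau^{-3n-6}\eps_2^{1/n})\le\tau^{1+\gamma}$. Let $s_j:=\tau^j/2$. We claim that
\begin{equation}\label{eq:induction}
\Phi(x,s_j)\le2^{n+2}\tau^{j(1+\gamma)}\Phi_0\quad\text{for all }j\ge0.
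\end{equation}
For $j=0$ this is \eqref{eq:nested}. Suppose that it holds up to the index $j$, and let $2^{n+2}\eps\le\eps_2$. Then \eqref{eq:nested} gives
\[
|z_{x,s_j}-z_{0,1}|\le2^{n+2}\sqrt{\Phi_0}+4\tau^{-n}\sum_{i<j}\sqrt{\Phi(x,s_i)}\le C\sqrt{\Phi_0},
\]
with $C$ independent of $j$. If $C\sqrt\eps\le1$, Proposition \ref{prop:step} applies to $B_{s_j}(x)$ and gives \eqref{eq:induction} for $j+1$.

For $s_{j+1}<r\le s_j$, one more use of \eqref{eq:nested} gives $\Phi(x,r)\lesssim r^{1+\gamma}\Phi_0$ and $|z_{x,r}-z_{0,1}|\lesssim\sqrt{\Phi_0}$. In particular $B_r(x)$ is admissible when $\eps$ is small.
\end{proof}

The right-hand side of \eqref{eq:close} is linear in the excess. So $u$ is now within $O(r^{2+\gamma})$ of its regularization at scale $r$, and this is the rate needed for $C^{2,\gamma}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B_R(x_0)=B_1$, take $\eps\le1$ as in Proposition \ref{prop:decay}, and put $h:=h_{0,1}$.

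\textbf{Step 1.} We show that
\begin{equation}\label{eq:final}
\|u-h\|_{C^{2,\gamma}(\overline{B_{1/2}})}\lesssim\Phi_0.
\end{equation}
Fix $x\in B_{1/2}$ and let $r_j:=2^{-j}$. Put $\rho_0:=\rho_{0,1}$, and $\rho_j:=\rho_{x,r_j}$ for $j\ge1$. Set $h_j:=\rho_j*u$ and $v_j:=u-h_j$, so that $h_0=h$. The kernel $\rho_j$ is supported in $B_{r_j/8}$ and satisfies $|\nabla^3\rho_j|\lesssim r_j^{-n-3}$. By \eqref{eq:close} and Proposition \ref{prop:decay},
\begin{equation}\label{eq:vj}
\int_{B_{3r_j/8}(x)}|v_j|\lesssim r_j^{n+2+\gamma}\Phi_0\quad\text{for all }j\ge0,
\end{equation}
where for $j=0$ we used $B_{3/8}(x)\subset B_{7/8}$. Scalar convolutions commute, so
\[
h_{j+1}-h_j=\rho_{j+1}*v_j-\rho_j*v_{j+1}.
\]
On $B_{r_j/16}(x)$ the right-hand side involves only the values of $v_j$ and $v_{j+1}$ in $B_{3r_{j+1}/8}(x)$. Putting three derivatives on the kernels and using \eqref{eq:vj}, we get $|\nabla^3(h_{j+1}-h_j)|\lesssim r_j^{\gamma-1}\Phi_0$ on $B_{r_j/16}(x)$. Since $\gamma<1$, summing over $j<k$ gives
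\[
|\nabla^3(h_k-h)|\lesssim r_k^{\gamma-1}\Phi_0\quad\text{on }B_{r_k/16}(x).
\]
Let $P_k\in\mathcal P_2$ be the second order Taylor polynomial of $h_k-h$ at $x$. As $u-h=v_k+(h_k-h)$, the last bound and \eqref{eq:vj} yield
\[
\int_{B_{r_k/16}(x)}|u-h-P_k|\lesssim r_k^{n+2+\gamma}\Phi_0\quad\text{for all }k\ge0.
\]
This verifies the hypothesis of Theorem \ref{thm:campanato}, with $\kappa=C\Phi_0$, for $r\le1/16$. The larger radii are covered by $\|u-h\|_{L^1(B_{1/2})}\lesssim\Phi_0$, which follows from \eqref{eq:close}. So \eqref{eq:final} holds. Since $h$ is smooth, $u\in C^{2,\gamma}(\overline{B_{1/2}})$.

\textbf{Step 2.} By \eqref{eq:final} and $\Phi_0\le\sqrt{\Phi_0}$, it is enough to prove (a), (b), (c) with $h$ in place of $u$ on the left-hand sides.

Estimate (a) follows from \eqref{eq:smooth}.

For (b), formula \eqref{eq:mean} with $v=a$ and the constant field $\sigma=Q\B a$ shows that $a=\rho_0*a$ in $B_{5/8}$. Hence $|\nabla^3(h-a)|=|\nabla^3\rho_0*(u-a)|\lesssim\|u-a\|_{L^1(B_{3/4})}$ in $B_{1/2}$.

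For (c), the linear map $P\mapsto\B P$ is injective on the finite dimensional space of homogeneous cubics, so $|\nabla^3P|\lesssim|\nabla^2\B P|$ on that space. Applying this to the cubic term of the Taylor expansion of $h$ at each point, and using \eqref{eq:smooth}, we get $|\nabla^3h|\lesssim|\nabla^2\B h|\lesssim\sqrt{\Phi_0}$ in $B_{1/2}$.
\end{proof}

\end{document}
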